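\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\SL}{SL}

\title[Generalized Kummer manifolds]{A strong Torelli theorem for the cohomology ring of generalized Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso proved that the automorphism group of a hyperk\"ahler manifold of generalized Kummer type acts faithfully on its total cohomology. We determine the image of this action. In dimension $2(n-1)$, it is a normal subgroup, with an explicit complement $(\Z/n)^\times$, of the group of those automorphisms of the integral cohomology ring modulo torsion which preserve the period and the K\"ahler cone. We also show that this ring, the period and a K\"ahler class determine the manifold among those of generalized Kummer type.
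\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

The ground field is $\C$ unless stated otherwise. The goal of this note is Theorem \ref{main}.

The strong Torelli theorem for K3 surfaces has two halves. A Hodge isometry of second cohomology groups which takes a K\"ahler class to a K\"ahler class is induced by at least one isomorphism, and by at most one.

Let $K_{n-1}(A)$, $n\ge 3$, be the generalized Kummer manifold of dimension $2(n-1)$ of a $2$-dimensional complex torus $A$ (\cite{Be83}). A hyperk\"ahler manifold $Y$ is of \emph{Kummer type} if it is a deformation of some $K_{n-1}(A)$. For such manifolds both halves fail. Existence fails by Namikawa (\cite{Na02}). Uniqueness fails because the group $T=A[n]$ of $n$-torsion translations and the involution $\iota$ induced by $-1$ act trivially on $H^2$. Boissi\`ere, Nieper-Wisskirchen and Sarti (\cite{BNS11}) and Hassett and Tschinkel (\cite[Theorem 2.1]{HT13}) made the latter precise:

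\begin{theorem}\label{bns}
The automorphisms of $K_{n-1}(A)$ acting trivially on $H^2$ form the group $T\rtimes\langle\iota\rangle$. In a smooth family of hyperk\"ahler manifolds, the groups of automorphisms acting trivially on $H^2$ form a local system.
\end{theorem}

Oguiso (\cite[Theorem 1.3]{Og20}) restored uniqueness by passing to the total cohomology:

\begin{theorem}\label{oguiso}
For $Y$ of Kummer type, $\Aut(Y)$ acts faithfully on $H^*(Y,\Z)$.
\end{theorem}

Faithfulness has since been proved for all hyperk\"ahler fourfolds by Jiang and Liu (\cite{JL23}). For the group $T\rtimes\langle\iota\rangle$, it is known to hold already on the middle cohomology modulo $2$ (\cite[Proposition 3.1]{NM}). These results concern the kernel of the action. Here we determine its image, and thereby supply the existence half.

Write $H(Y)$ for the graded ring $H^*(Y,\Z)/{\rm torsion}$. Isomorphisms of such rings are always assumed to be graded. We call an isomorphism $H(Y')\to H(Y)$ \emph{effective} if it takes $H^{2,0}(Y')$ to $H^{2,0}(Y)$ and some K\"ahler class to a K\"ahler class.

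\begin{theorem}\label{main}
Let $Y$ be of Kummer type and of dimension $2(n-1)\ge4$. There is a faithful action $u\mapsto D_u$ of $(\Z/n)^\times$ on the ring $H(Y)$, trivial on $H^2$ and $H^3$, with the following properties.
\begin{enumerate}
\item Let $Y'$ be of Kummer type and let $\psi:H(Y')\to H(Y)$ be an effective ring isomorphism. Then
$$\psi=D_u\circ f^*$$
for a unique $u\in(\Z/n)^\times$ and a unique isomorphism $f:Y\to Y'$.
\item The group of effective ring automorphisms of $H(Y)$ is
$$\Aut(Y)\rtimes(\Z/n)^\times .$$
\end{enumerate}
\end{theorem}

The uniqueness in (1) contains Theorem \ref{oguiso}. By (2), the literal analogue of the K3 statement, with no factor $D_u$, is false for every $n\ge 3$, and it fails by exactly the index $|(\Z/n)^\times|$.

A \emph{dilatation} of $T\simeq(\Z/n)^4$ is a map $x\mapsto ux+a$ with $u\in(\Z/n)^\times$ and $a\in T$. These maps form a group $\Dil(T)$. The core of the proof is the following cohomological counterpart of Theorem \ref{bns}, in which $s$ acts on $H^k$ by $(-1)^k$.

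\begin{theorem}\label{kernel}
The ring automorphisms of $H(K_{n-1}(A))$ acting trivially on $H^2$ form the group $\Dil(T)\times\langle s\rangle$.
\end{theorem}

We prove Theorem \ref{kernel} in Section \ref{sect3}. The dilatations are constructed from a Galois action, and all other candidates are excluded by the integrality of certain intersection numbers. In Section \ref{sect4} we deduce that every ring automorphism acts on $H^2$ as a monodromy operator up to sign. Theorem \ref{main} then follows from the global Torelli theorem of Verbitsky and Markman. Section \ref{sect5} contains a bimeromorphic version.

The idea of recovering an affine geometry from the integral cohomology goes back to Nikulin's work on Kummer surfaces (\cite{Ni75}). For $n=3$, the relevant classes were studied in \cite{HT13}, and the integral cohomology was computed by Kapfer and Menet (\cite{KM18}). For Hilbert schemes of K3 surfaces, Markman (\cite{Ma10}) used the integral cohomology ring to constrain the action of the monodromy on $H^2$.

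Our method says nothing about hyperk\"ahler manifolds of unknown deformation type. It also leaves open the following:

\begin{question}
For which $u$ is $D_u$ induced by a diffeomorphism of $Y$?
\end{question}

\section{Preliminaries.}\label{sect2}

This section sets up notation and states the known results that we use.

Write $A=\Gamma_\R/\Gamma$ with $\Gamma\simeq\Z^4$, identify $T$ with $\Gamma/n\Gamma$, and put $X=K_{n-1}(A)$. For $c\mid n$, let $F_c$ be the space of complex functions on $T$ invariant under $cT$. Then $F_c=\bigoplus_{m\mid c}W_m$, where $W_m$ is spanned by the characters of order $m$. A permutation $\pi$ of $T$ acts on $F_n$ by $1_S\mapsto 1_{\pi(S)}$.

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$. Let $c(\lambda)$ be the greatest common divisor of its parts, $\Aut\lambda$ the group permuting equal parts, and $z_\lambda=|\Aut\lambda|\prod\lambda_i$. Put
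$$A_\lambda=\Big\{y\in A^\ell\ \Big|\ \sum\lambda_iy_i=0\Big\}.$$
Its identity component is $A_\lambda^0=A\otimes\lambda^\perp\simeq A^{\ell-1}$, where $\lambda^\perp\subset\Z^\ell$. The diagonal map $T\to A_\lambda$ identifies $T/c(\lambda)T$ with the group of components. Translations act trivially on the cohomology of a torus, so we have canonically
\begin{equation}\label{sector}
H^*(A_\lambda,\C)=H^*(A^0_\lambda,\C)\otimes F_{c(\lambda)} .
\end{equation}
Let $Z_\lambda\subset A_\lambda\times X$ be the reduced locus of pairs $(y,\xi)$ such that the subscheme $\xi$ has cycle $\sum\lambda_i[y_i]$. This correspondence defines
$$r_\lambda:H^k(X,\Z)\to H^{k-2(n-\ell)}(A_\lambda,\Z).$$
The next statement is the G\"ottsche--Soergel decomposition (\cite{GS93}), expressed by correspondences (\cite{dCM04}, \cite{FTV19}). The constants come from \cite{ES98}.

\begin{theorem}\label{gs}
The map $r=(r_\lambda):H^*(X,\Q)\to\bigoplus_\lambda H^*(A_\lambda,\Q)^{\Aut\lambda}$ is bijective, and
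$$\int_Xxy=\sum_\lambda\frac{(-1)^{n-\ell}}{z_\lambda}\int_{A_\lambda}r_\lambda(x)\,r_\lambda(y).$$
\end{theorem}

The complex structures on $\Gamma_\R$ with the given orientation form a connected family, over which $X$ and the $Z_\lambda$ deform. Hence the lattice $r(H(X))$, with its product, does not depend on the complex structure. In particular $\SL(\Gamma)$ acts on the ring $H(X)$ through its action on the real manifolds $A_\lambda$.

For a linear automorphism $\pi$ of $F_n$ preserving each $W_m$, define an operator $[\pi]$ on $H^*(X,\C)$ by
$$r_\lambda\circ[\pi]=(1\otimes\pi)\circ r_\lambda .$$
As $A_{(n)}=T$, the operator $[\pi]$ determines $\pi$. The group $T\subset\Aut(X)$ acts by the operators $[\pi]$ with $\pi$ a translation, and $\iota^*=s\circ[-1]$. For $m>1$, the space $W_m$ occurs only in degrees at least $2(n-n/m)\ge4$. So $[\pi]$ is trivial on $H^2$ and $H^3$ if $\pi$ fixes the constants.

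Next let $M=A_{(1^n)}$. If $\sigma\in S_n$ has cycle type $\lambda$, then $M^\sigma\simeq A_\lambda$, and we put $|\sigma|=n-\ell$ and $c(\sigma)=c(\lambda)$. The orbifold product (\cite{FG03}) of $\alpha\in H^*(M^\sigma,\C)$ and $\beta\in H^*(M^\tau,\C)$ is
\begin{equation}\label{product}
\epsilon(\sigma,\tau)\,i_*\big(\alpha|_{M^\sigma\cap M^\tau}\cdot\beta|_{M^\sigma\cap M^\tau}\big)\in H^*(M^{\sigma\tau},\C).
\end{equation}
Here $i$ is the inclusion, and $\epsilon(\sigma,\tau)\in\{0,1\}$ is the Euler class of the obstruction bundle. If $|\sigma\tau|=|\sigma|+|\tau|$, then $\epsilon(\sigma,\tau)=1$ and $i$ is the identity. We use the Betti realization of the main theorem of Fu, Tian and Vial (\cite{FTV19}; see also \cite{NW09}):

\begin{theorem}\label{ftv}
After each $r_\lambda$ is multiplied by a suitable non-zero constant, $r$ is a ring isomorphism from $H^*(X,\C)$ onto $\big(\bigoplus_\sigma H^*(M^\sigma,\C)\big)^{S_n}$ with the product (\ref{product}).
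\end{theorem}

Finally, the Beauville--Bogomolov lattice of $X$ is
$$L=H^2(X,\Z)=H^2(A,\Z)\oplus\Z\delta,\qquad(\delta,\delta)=-2n,$$
of signature $(3,4)$. Part (1) below is due to Markman and Mongardi (\cite{Ma23}, \cite{Mo16}), and part (2) to Verbitsky and Markman (\cite{Ve13}, \cite[Theorem 1.3]{Ma11}).

\begin{theorem}\label{torelli}
\begin{enumerate}
\item An isometry $g$ of $L$ is a monodromy operator if and only if it preserves the orientation of positive $3$-spaces and acts on $L^*/L$ as multiplication by $\det g$.
\item Let $g:H^2(Y',\Z)\to H^2(Y,\Z)$ be a parallel transport operator between hyperk\"ahler manifolds which preserves the Hodge structures. Then $Y$ and $Y'$ are bimeromorphic. If $g$ takes a K\"ahler class to a K\"ahler class, it is induced by an isomorphism.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{kernel}.}\label{sect3}

Let $K$ be the group of ring automorphisms of $H(X)$ which are trivial on $H^2$ and $H^3$. Most of this section is spent on showing that $K=\Dil(T)$.

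We begin with existence.

\begin{proposition}\label{galois}
If $\pi\in\Dil(T)$, then $[\pi]\in K$.
\end{proposition}

\begin{proof}
It suffices to treat multiplication by $u\in(\Z/n)^\times$. We may take $A=E\times E$, where $E$ is the curve $y^2=x^3+ax+b$ with $a,b\in\C$ algebraically independent. Then $X$, $A_\lambda$ and $Z_\lambda$ are defined over $\Q(a,b)$. The absolute Galois group of this field acts on the torsion of $E$ through all of ${\rm GL}_2(\widehat\Z)$, because the geometric monodromy is $\SL_2(\Z)$ and the determinant is the cyclotomic character. Lift $u$ to $\hat u\in\widehat\Z^\times$, and choose a Galois element $g$ acting as the scalar $\hat u$.

Let $l$ be a prime. Then $g$ acts on $H^i(A^0_\lambda,\Q_l)$ by $\hat u^{-i}$, on $\Q_l(-1)$ by $\hat u^{-2}$, and on the components of $A_\lambda$ by $u$. The map
$$r_\lambda:H^k(X,\Q_l)\to H^{k-2(n-\ell)}(A_\lambda,\Q_l)(\ell-n)$$
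is Galois equivariant. Hence
\begin{equation}\label{ug}
[u]=\hat u^{k}g\quad\text{on }H^k(X,\Q_l).
\end{equation}
The right side is a ring automorphism preserving the image of $H^*(X,\Z_l)$. Since $[u]$ is defined over $\Q$ and $l$ is arbitrary, $[u]$ is an automorphism of $H(X)$.
\end{proof}

The second step uses the product.

\begin{proposition}\label{linear}
Every $\psi\in K$ equals $[\pi]$ for a linear automorphism $\pi$ of $F_n$ which preserves each $W_m$, fixes the constants, and preserves the form $\langle f,f'\rangle=\sum_{a\in T}f(a)f'(a)$.
\end{proposition}

\begin{proof}
We work with $\tilde\psi=1\otimes\psi$ on $\tilde H=H^*(A\times X,\C)$. The fixed locus $(A^n)^\sigma$ is a product of copies of $A$ indexed by the cycles $C$ of $\sigma$, fixed points included. Let $p_C$ be the projections. The \'etale map $A\times M\to A^n$, $(a,x)\mapsto(x_i+a)$, and (\ref{sector}) identify $H^*(A\times M^\sigma,\C)$ with $H^*((A^n)^\sigma,\C)\otimes F_{c(\sigma)}$. By Theorem \ref{ftv},
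$$\tilde H=\bigoplus_{m\mid n}V_m\otimes W_m,\qquad V_m=\Big(\bigoplus_{\sigma:\ m\mid c(\sigma)}H^*((A^n)^\sigma,\C)\Big)^{S_n}.$$
Here $I=V_1$ is the subring of $T$-invariants.

Multiplication by $I$ acts on $V_m\otimes W_m$ through the first factor. Indeed, let $\chi$ be a character of order $m$, and consider (\ref{product}) for $\alpha\otimes1$ and $\beta\otimes\chi$. If $m\nmid c(\sigma\tau)$, the product vanishes, as $\chi$ does not occur in the target. Otherwise $\chi$ defines locally constant functions on $M^\tau$ and on $M^{\sigma\tau}$. They agree on $M^\sigma\cap M^\tau$, since each component of this locus meets the diagonal copy of $T$. So $\chi$ factors out by the projection formula.

For integers $k_i\ge0$ and homogeneous $\gamma_i\in H^*(A,\C)$, define the \emph{symbol}
$$\langle k_1,\gamma_1;\dots;k_t,\gamma_t\rangle_m=\sum p_{C_1}^*\gamma_1\cdots p_{C_t}^*\gamma_t\in V_m .$$
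The sum is over all $\sigma$ with distinct marked cycles $C_1,\dots,C_t$ of lengths $m(k_i+1)$, all other cycles having length $m$. We call $\sum k_i$ the \emph{weight} and $t$ the \emph{size}. The symbols span $V_m$. The symbol $v_m$ of size $0$ spans the part of $V_m$ of lowest degree, and that degree is $2(n-n/m)$. Put $O_k(\gamma)=\langle k,\gamma\rangle_1\in I$.

For $m=1$, the next lemma is a form of the generation theorem of Li, Qin and Wang (\cite{LQW01}).

\begin{lemma}\label{cyclic}
A symbol of weight $k$ in $V_m$ is obtained by multiplying $v_m$ by a polynomial in the classes $O_j(\gamma)$ with $j\le k$. In particular $V_m=Iv_m$.
\end{lemma}

\begin{proof}
We use induction on the weight, and for fixed weight on the size. Take a non-zero symbol as above with $t\ge1$, and expand
$$O_{k_1}(\gamma_1)\cdot\langle k_2,\gamma_2;\dots;k_t,\gamma_t\rangle_m$$
by (\ref{product}). Each term comes from a cycle $C$ of length $k_1+1$ and a permutation $\tau$ with marked cycles.

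If two points of $C$ lie in one cycle of $\tau$, then $|C\tau|<k_1+|\tau|$. These terms give symbols of smaller weight. Otherwise $C$ merges $k_1+1$ cycles of $\tau$ into one, and the product is given by restriction. The terms in which a marked cycle is merged give symbols of the same weight and smaller size. The remaining terms add up to a positive multiple of the given symbol, because $S_n$ is transitive on its index set. This proves Lemma \ref{cyclic}.
\end{proof}

\begin{lemma}\label{invariant}
$\tilde\psi$ is the identity on $I$.
\end{lemma}

\begin{proof}
Let $R\subset\tilde H$ be the subring fixed by $\tilde\psi$. It contains all classes of degree at most $3$.

Let $h\in H^2(A,\C)$ with $h^2\ne0$, and let $\Lambda$ be its dual Lefschetz operator on $H^*(A,\C)$. The class $O_0(h)$ acts on the summand of $\sigma$ as $\sum_C{\rm length}(C)\,p_C^*h$. So it has the hard Lefschetz property on $\tilde H$. Its dual operator is $\tilde\Lambda=\sum_C{\rm length}(C)^{-1}\Lambda_C$, where $\Lambda_C$ is $\Lambda$ acting on the factor $C$. The dual operator is unique and $O_0(h)\in R$, so $\tilde\psi$ commutes with $\tilde\Lambda$. Hence $R$ is closed under
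$$\{x,y\}=\tilde\Lambda(xy)-\tilde\Lambda(x)y-x\tilde\Lambda(y).$$

Let $I_k\subset I$ be the span of the symbols of weight at most $k$, with $I_{-1}=0$. It is stable under $\tilde\Lambda$. For $j+k\le n-1$, the expansion in Lemma \ref{cyclic} reads
$$O_j(\alpha)O_k(\beta)\equiv\langle j,\alpha;k,\beta\rangle_1+c_{jk}O_{j+k}(\alpha\beta)\pmod{I_{j+k-1}}$$
with $c_{jk}>0$. The symbols of size $2$ cancel in the bracket. Thus, modulo $I_{j+k-1}$,
\begin{equation}\label{bracket}
\{O_j(\alpha),O_k(\beta)\}\equiv c_{jk}\,O_{j+k}\Big(\frac{\Lambda(\alpha\beta)}{j+k+1}-\frac{\Lambda(\alpha)\beta}{j+1}-\frac{\alpha\Lambda(\beta)}{k+1}\Big).
\end{equation}

Let $0\le k\le n-1$ and assume $I_{k-1}\subset R$. We show that $O_k(\gamma)\in R$ for all $\gamma$.

\emph{The case $\deg\gamma\le2$.} This is clear for $k=0$. For $k\ge1$, we have $O_1(1)\in R$, and $\{O_1(1),O_{k-1}(\beta)\}$ is congruent to a non-zero multiple of $O_k(\Lambda\beta)$ by (\ref{bracket}). As $h$ and $\beta$ vary, the classes $\Lambda\beta$ span $H^{\le2}(A,\C)$.

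\emph{The case $\deg\gamma=3$.} Take $a\in H^1(A,\C)$, and $\beta\in H^2(A,\C)$ with $h\beta=0$. Then $\Lambda(ha)=a$ and $\Lambda\beta=0$. So $\{O_0(ha),O_k(\beta)\}\equiv-c_{0k}O_k(a\beta)$. The classes $a\beta$ span $H^3(A,\C)$.

\emph{The case $\deg\gamma=4$.} Take $a,b\in H^1(A,\C)$ with $hab\neq0$. Then
$$\{O_0(ha),O_k(hb)\}\equiv-c_{0k}\Big(1+\frac1{k+1}\Big)O_k(hab).$$

By Lemma \ref{cyclic} we get $I_k\subset R$. Induction on $k$ proves Lemma \ref{invariant}.
\end{proof}

So $\tilde\psi$ is $I$-linear. It fixes the top class, and hence preserves the Poincar\'e pairing, for which the summands $V_m\otimes W_m$ are mutually orthogonal. Suppose that $\tilde\psi$ preserves the summands with index less than $m$. Then it preserves their orthogonal complement, whose part of degree $2(n-n/m)$ is $v_m\otimes W_m$. Thus $\tilde\psi(v_m\otimes w)=v_m\otimes\pi(w)$ for an automorphism $\pi$ of $W_m$. By Lemma \ref{cyclic}, $\tilde\psi=1\otimes\pi$ on $V_m\otimes W_m$.

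Induction on $m$ gives $\psi=[\pi]$, with $\pi$ trivial on $W_1$. Theorem \ref{gs}, applied to the summand $\lambda=(n)$, shows that $\pi$ is orthogonal. This proves Proposition \ref{linear}.
\end{proof}

From now on we identify $\psi\in K$ with $\pi$. The third step uses integrality.

\begin{proposition}\label{dil}
$K=\Dil(T)$.
\end{proposition}

\begin{proof}
We first prove Lemmas \ref{classes}--\ref{char}. By a \emph{plane} in $T$ we mean the image $H_1$ of a primitive sublattice $\Gamma_1\subset\Gamma$ of rank $2$. Choose a complex structure on $\Gamma_\R$, with the given orientation, for which $E_1=\Gamma_{1,\R}/\Gamma_1$ is an elliptic curve in $A$. For $a\in T$, the points of $X$ which are subschemes of $a+E_1$ form a projective space of dimension $n-1$. Let $P(E_1,a)\in H(X)$ be its class. Such curves are also used in \cite[Section 3]{NM}, to separate the classes of the punctual loci.

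\begin{lemma}\label{classes}
$r_\lambda(P(E_1,a))=[E_1\otimes\lambda^\perp]\otimes1_{a+H_1+c(\lambda)T}$.
\end{lemma}

\begin{proof}
Let $P$ be the projective space. The intersection $Z_\lambda\cap(A_\lambda\times P)$ maps bijectively onto $A_\lambda\cap(a+E_1)^\ell$. This set has the expected dimension $\ell-1$. It consists of one translate of $E_1\otimes\lambda^\perp$ in each component of $A_\lambda$ that meets $a+H_1$.

It remains to check that the multiplicities are one. At a general point the $y_i$ are distinct. Near $y_i$, take coordinates $(v,w)$ with $a+E_1=\{w=0\}$. The nearby subschemes of length $\lambda_i$ have ideals $(f(v),w-g(v))$, with $f$ monic of degree $\lambda_i$ and $\deg g<\lambda_i$. Those on the curve are given by $g=0$, and the punctual ones by $f=(v-v_0)^{\lambda_i}$. These two smooth loci meet transversally, along a copy of the curve. So $Z_\lambda$ is smooth at our point, and its scheme-theoretic intersection with $A_\lambda\times P$ is locally the smooth subscheme $\sum\lambda_iy_i=0$ of $(a+E_1)^\ell$. This proves Lemma \ref{classes}.
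\end{proof}

\begin{lemma}\label{perm}
Every $\pi\in K$ is a permutation of $T$. It induces a permutation $\pi_c$ of $T/cT$ for every $c\mid n$.
\end{lemma}

\begin{proof}
By Lemma \ref{classes}, $f=\pi^{-1}(1_{a+H_1})$ is the image of an integral class under $r_{(n)}$. So $f$ takes integer values. By Proposition \ref{linear}, $\sum f(x)^2=n^2=\sum f(x)$. Hence $f$ takes only the values $0$ and $1$.

Let $b\in T$ and $w=\pi(1_{\{b\}})$. The sum of $w$ over $a+H_1$ is $f(b)\in\{0,1\}$, and its sum over $T$ is $1$. So the push-forward of $w$ to $T/H_1$ is the indicator function of a point. Therefore $\chi\mapsto\langle w,\chi\rangle$ is a homomorphism to $\C^\times$ on the group of characters trivial on $H_1$. Any two characters of $T$ are trivial on a common plane, as one sees by lifting them to homomorphisms $\Gamma\to\Z$. So $\chi\mapsto\langle w,\chi\rangle$ is a homomorphism on the whole character group. By Fourier inversion, $w$ is the indicator function of a point.

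The last assertion holds because $\pi$ preserves $F_c$. This proves Lemma \ref{perm}.
\end{proof}

Let $\pi\in K$ and $a_1,a_2\in T$. Let $\Gamma_1,\Gamma_2\subset\Gamma$ be primitive sublattices of rank $2$ whose sum has finite index $e$, and let $H_1,H_2$ be their planes. For $c\mid n$, let $N_c$ be the number of common points of the images of $\pi(a_1+H_1)$ and $a_2+H_2$ in $T/cT$.

\begin{lemma}\label{meet}
Let $p$ be a prime and $0\le k<j$, with $p^j\mid n$. Suppose that $e=p^k$ and that $N_{p^i}=p^{\min(i,k)}$ for all $i<j$. Then $N_{p^j}\ne0$.
\end{lemma}

\begin{proof}
Choose the complex structure so that both $E_1$ and $E_2$ are elliptic curves. Then $E_1\cdot E_2=e$. By Theorem \ref{gs} and Lemma \ref{classes},
$$\int_X[\pi]\big(P(E_1,a_1)\big)\cdot P(E_2,a_2)=\sum_\lambda\frac{(-1)^{n-\ell}e^{\ell-1}}{z_\lambda}N_{c(\lambda)},$$
and this number is an integer. Write $N_c=\sum_{m\mid c}\nu_m$ with $\nu_m\in\Z$. By the Chinese remainder theorem, $N_c$ is multiplicative in $c$, and so $\nu_m$ is multiplicative in $m$. The sum of $(-e)^\ell x^{\sum\lambda_i}/z_\lambda$ over all partitions, of any size, with parts divisible by $m$ is
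$$\exp\Big(-e\sum_{i\ge1}\frac{x^{mi}}{mi}\Big)=(1-x^m)^{e/m}.$$
Hence the coefficient of $x^n$ in
$$\Phi(x)=\frac1e\sum_{m\mid n}\nu_m(1-x^m)^{e/m}$$
is an integer.

Suppose $N_{p^j}=0$. Then $N_{p^i}=0$ for $i\ge j$. So $\nu_{p^i}$ is Euler's function $\varphi(p^i)$ for $i\le k$, is $-p^k$ for $i=j$, and vanishes otherwise. Thus
$$\Phi(x)=\sum_{m\mid n,\ p\nmid m}\nu_m\Big(\Phi_m(x)-(1-x^{mp^j})^{1/(mp^{j-k})}\Big),$$
where
\begin{align*}
\Phi_m(x)&=p^{-k}\sum_{i=0}^k\varphi(p^i)(1-x^{mp^i})^{p^{k-i}/m}\\
&=p^{-k}\sum_{\zeta^{p^k}=1}\ \prod_{b=0}^{p^k-1}(1-\zeta^bx^m)^{1/m}.
\end{align*}
The series $\prod_b(1-w^bx^m)^{1/m}$ lies in $\Z_{(p)}[w][[x]]$. Averaging over $w=\zeta$ replaces each power of $w$ by $0$ or $1$. So $\Phi_m$ is $p$-integral.

On the other hand, put $d=n/(mp^j)\geq 1$. The coefficient of $x^n$ in $(1-x^{mp^j})^{1/(mp^{j-k})}$ is $\pm\binom{1/(mp^{j-k})}{d}$. Its $p$-adic valuation is
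$$-(j-k)d-v_p(d!)<0 .$$
This is strictly smallest for $m=1$, and $\nu_1=1$. So the coefficient of $x^n$ in $\Phi$ is not $p$-integral. This contradiction proves Lemma \ref{meet}.
\end{proof}

\begin{lemma}\label{char}
Let $c\mid n$. The translations form the only abelian subgroup of order $c^4$ of $\Dil(T/cT)$.
\end{lemma}

\begin{proof}
Let $S$ be an abelian subgroup. Let $k$ be the greatest common divisor of $c$ and all $u-1$, where $u$ runs over the linear parts of elements of $S$. There are at most $c/k$ such $u$, and the translations in $S$ are killed by $k$. Hence $|S|\le k^3c$, which is less than $c^4$ unless $k=c$.
\end{proof}

Let $q=p^j>1$ be a prime power dividing $n$. Put $q'=q/p$ and $T_q=T/qT$, and let $K_q=\{\pi_q\mid\pi\in K\}$. By Proposition \ref{galois}, $K_q\supset\Dil(T_q)$. We prove equality by induction on $j$. This implies Proposition \ref{dil} by the Chinese remainder theorem.

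\medskip
\emph{Step 1. On each coset of $q'T_q\simeq\F_p^4$, the map $\pi_q$ is affine with scalar linear part.}

Suppose $\Gamma=\Gamma_1\oplus\Gamma_2$. We claim that $N_{p^i}=1$ for all $p^i\mid n$ and all $a_1,a_2$. If this holds for smaller $i$, then $N_{p^i}\ge1$ by Lemma \ref{meet} with $k=0$. The image of $\pi(a_1+H_1)$ in $T/p^iT$ has $p^{2i}$ elements, and the image of $H_2$ has $p^{2i}$ cosets. So $N_{p^i}=1$.

Now let $x\ne y$ in $T_q$ with $x-y=q'w$ and $\pi_q(x)-\pi_q(y)=q'w'$, where $w,w'\in\Gamma/p\Gamma$. If $w$ and $w'$ were independent, we could choose $\Gamma=\Gamma_1\oplus\Gamma_2$ with $w\in\Gamma_1/p\Gamma_1$ and $w'\in\Gamma_2/p\Gamma_2$. This would give $N_q\ge2$ for suitable $a_1,a_2$. So $\pi_q$ takes every line in a coset to a parallel line. Such a bijection between affine spaces of dimension at least $2$ is affine with scalar linear part.

This settles $j=1$. Let $j\ge2$ and assume $K_{q'}=\Dil(T_{q'})$.

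\medskip
\emph{Step 2. An element of $K_q$ which normalizes the translations is a dilatation.}

Such an element $\pi_q$ is affine. After composing $\pi$ with a dilatation, we may assume $\pi_q=1+q'C$ with $C\in{\rm End}(\Gamma/p\Gamma)$. Suppose $C$ is not scalar. Then $\Gamma$ has a basis $b_1,\dots,b_4$ with $Cb_1\equiv b_4$ modulo $p$. Take
$$\Gamma_1=\langle b_1,b_2\rangle,\qquad\Gamma_2=\langle b_1+q'b_4,\ b_3\rangle,\qquad a_1=0 .$$
Then $e=q'$. In $T_q$, the subgroup $\pi_q(H_1)+H_2$ is generated by $\pi_q(b_1)$, $\pi_q(b_2)$ and $b_3$, so it does not contain $q'T_q$. Choose $a_2\in q'T$ with image outside this subgroup. Then $N_{p^i}=p^i$ for $i<j$, and $N_q=0$. This contradicts Lemma \ref{meet} with $k=j-1$.

\medskip
\emph{Step 3. The kernel $J$ of $K_q\to K_{q'}$ consists of dilatations.}

By Step 1, an element $\eta\in J$ has a scalar linear part $u_\eta(x)\in\F_p^\times$ on each coset $x+q'T_q$. The map $\eta\mapsto u_\eta$ is a homomorphism. Its kernel $B$ is a $p$-group normalized by $J$ and by the translation group $T_q$. So $S=T_qB$ is a $p$-group.

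Let $S'$ be the normalizer of $T_q$ in $S$. By Step 2, $S'\subset\Dil(T_q)$. By Lemma \ref{char}, $T_q$ is characteristic in $S'$, so $S'$ is its own normalizer in $S$. In a $p$-group this forces $S'=S$. Thus $S\subset\Dil(T_q)$.

Let $\eta\in J$ and $0\ne b\in q'T_q$. The conjugate by $\eta$ of the translation by $b$ is the element $x\mapsto x+u_\eta(x)b$ of $B$. A dilatation whose displacements all lie in a cyclic group is a translation. So $u_\eta$ is constant. It follows that the commutator of $\eta$ with any translation lies in $B$. Hence $\eta$ normalizes $S$, and therefore $T_q$ by Lemma \ref{char}. By Step 2, $\eta$ is a dilatation.

\medskip
Since $K_q=\Dil(T_q)\,J$, the induction is complete. This proves Proposition \ref{dil}.
\end{proof}

Now let $\psi$ be a ring automorphism of $H(X)$ which is trivial on $H^2$. It commutes with the Lie algebra generated by all Lefschetz operators and their duals. This algebra contains $\mathfrak{so}(H^2(X,\C))\simeq\mathfrak{so}_7$, which preserves degrees and contains the operator acting by $a-b$ on $H^{a,b}$ (\cite[Section 4]{LL97}). That operator is invertible on $H^3(X,\C)$, and $b_3(X)=8$ (\cite{GS93}).

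The irreducible representations of $\mathfrak{so}_7$ of dimension at most $8$ are the trivial, the standard and the spin representation. No element acts invertibly on the first two. So $H^3(X,\C)$ is irreducible, and $\psi$ acts on it by a scalar. This scalar is $\pm1$ by integrality. Hence $\psi$ or $s\psi$ lies in $K$, and Theorem \ref{kernel} follows from Proposition \ref{dil}.

\section{Proof of Theorem \ref{main}.}\label{sect4}

We first determine how ring automorphisms can act on $L=H^2(X,\Z)$.

\begin{proposition}\label{h2}
Let $g$ be the restriction to $L$ of a ring automorphism of $H(X)$. Then $g$ or $-g$ is a monodromy operator.
\end{proposition}

\begin{proof}
Let $G$ be the group of all such $g$. By the Fujiki relation, $g$ preserves the form on $L$ up to sign. The signature is $(3,4)$, so $g$ is an isometry. It acts on $L^*/L=\Z/2n$ by some $a$ with $a^2\equiv1\pmod{4n}$. Hence it acts on each $p$-primary part by a sign $\chi_p(g)$. By Theorem \ref{torelli} (1), it suffices to prove $\chi_p(g)=\det g$ for every prime $p\mid n$. Fix such a prime.

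The subgroup $K=\Dil(T)$ is normal in the group of all ring automorphisms. By Lemma \ref{char}, so is $T$. By Theorem \ref{kernel}, the automorphisms trivial on $L$ act on $T$ by scalars. Conjugation therefore defines
$$\theta:G\to{\rm PGL}(T/pT).$$
Identify $H^2(A,\Z)$ with $\bigwedge^2\Gamma$ by Poincar\'e duality. An element $\gamma\in\SL(\Gamma)$ acts on $L$ as $\bigwedge^2\gamma\oplus1$, and $\theta$ sends this to $\gamma$ modulo $p$.

The sublattice $pL+\Z\delta=\{x\mid(x,L)\subset p\Z\}$ is stable under $G$. So $G$ acts on
$$\bar L=L/(pL+\Z\delta)=\textstyle\bigwedge^2(T/pT),$$
preserving the quadratic form $(x,x)/2$. By the Klein correspondence, the isotropic lines $\F_p\bar e\subset\bar L$ correspond to the $2$-dimensional subspaces $\Pi_{\bar e}\subset T/pT$. Let $G'\subset G$ be the subgroup of those $g$ with
$$\theta(g)\Pi_{\bar e}=\Pi_{g\bar e}\quad\text{for all }\bar e .$$
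It contains the image of $\SL(\Gamma)$.

\begin{lemma}\label{klein}
$G'=G$.
\end{lemma}

\begin{proof}
Let $e\in L$ be isotropic with $(e,L)=\Z$. The Eichler transvections
$$t(e,x):y\mapsto y+(e,y)x-(x,y)e-\tfrac12(x,x)(e,y)e,\qquad x\in e^\perp,$$
form a group $\mathcal E_e$. It lies in $G$ by Theorem \ref{torelli} (1). For a subspace $\Pi\subset T/pT$ of dimension $2$, let $U(\Pi)\subset{\rm PGL}(T/pT)$ be the group of maps acting trivially on $\Pi$ and on the quotient. This group determines $\Pi$. We claim that
\begin{equation}\label{unip}
\theta(\mathcal E_e)=U(\Pi_{\bar e}).
\end{equation}

First let $e\in\bigwedge^2\Gamma$, so that $e$ generates $\bigwedge^2\Gamma_1$ for a primitive sublattice $\Gamma_1$. The $t(e,x)$ with $x\in\bigwedge^2\Gamma$ come from the elements of $\SL(\Gamma)$ trivial on $\Gamma_1$ and on $\Gamma/\Gamma_1$. They map onto $U(\Pi_{\bar e})$.

The remaining generator $t(e,\delta)$ commutes with the stabilizer of $e$ in $\SL(\Gamma)$. Modulo $p$, this stabilizer consists of all block matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d\in\SL_2(\F_p)$. That group is generated by unipotent elements, so a matrix commuting with it up to scalars commutes with it. Such a matrix is scalar. Thus $\theta(t(e,\delta))=1$, which proves (\ref{unip}) for this $e$. As $t(e,\delta)$ is also trivial on $\bar L$, we have $\mathcal E_e\subset G'$.

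By Eichler's criterion (\cite[Proposition 3.3]{GHS09}), the group generated by $\mathcal E_e$ and $\mathcal E_f$, for a hyperbolic pair $e,f\in\bigwedge^2\Gamma$, is transitive on the isotropic vectors $e'\in L$ with $(e',L)=\Z$. So (\ref{unip}) follows for all $e$, by conjugation with elements of $G'$.

Finally, $g\mathcal E_eg^{-1}=\mathcal E_{ge}$ for every $g\in G$. Applying $\theta$ and (\ref{unip}) gives $g\in G'$. This proves Lemma \ref{klein}.
\end{proof}

The maximal isotropic subspaces of $\bar L$ form two families. They correspond to the lines and to the hyperplanes of $T/pT$. By Lemma \ref{klein}, every $g\in G$ preserves each family.

Let $\tilde L=\bigwedge^2\Gamma\oplus\langle e_0,f_0\rangle$, where $e_0,f_0$ is a hyperbolic pair. Embed $L$ as the orthogonal complement of $v=e_0+nf_0$, by $\delta=e_0-nf_0$. Then $g$ extends to an isometry $\tilde g$ of $\tilde L\otimes\Z_p$ with $\tilde gv=\chi_p(g)v$. Modulo $p$, the vector $v$ is isotropic and $v^\perp/v=\bar L$. So $\tilde g$ preserves each family of maximal isotropic subspaces of $\tilde L/p\tilde L$.

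These two families are the special fibers of the two components of the orthogonal Grassmannian over $\Z_p$, also when $p=2$. Hence $\tilde g$ preserves each family over $\Q_p$. This means that $1=\det\tilde g=\chi_p(g)\det g$, and Proposition \ref{h2} is proved.
\end{proof}

We now prove Theorem \ref{main}. Identify the rings $H(Y)$ and $H(X)$ by a fixed parallel transport, and put $D_u=[u]$. By Proposition \ref{galois}, this is a faithful action, trivial on $H^2$ and $H^3$.

Let $\Aut_0(Y)$ be the group of automorphisms of $Y$ trivial on $H^2$. By Theorem \ref{bns} it is $T\rtimes\langle\iota\rangle$, acting through the translations and $\iota^*=s\circ[-1]$. So Theorem \ref{kernel} gives:

\smallskip
$(*)$ \emph{Every ring automorphism of $H(Y)$ trivial on $H^2$ equals $D_u\circ f^*$ for a unique pair $(u,f)\in(\Z/n)^\times\times\Aut_0(Y)$.}
\smallskip

Let $\psi:H(Y')\to H(Y)$ be effective. Then $Y'$ has the dimension of $Y$, so $H(Y')$ can also be identified with $H(X)$ by parallel transport. By Proposition \ref{h2}, one of $\pm\psi|_{H^2}$ is a parallel transport operator. In particular $\psi|_{H^2}$ is an isometry, and hence a Hodge isometry.

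Positive $3$-spaces are oriented by the real and imaginary parts of the symplectic form together with a K\"ahler class. This orientation is preserved by $\psi$ and by parallel transport, and it is reversed by $-1$. So $\psi|_{H^2}$ itself is a parallel transport operator. By Theorem \ref{torelli} (2), it is induced by an isomorphism $f_0:Y\to Y'$, which is unique up to $\Aut_0(Y)$. Applying $(*)$ to $\psi\circ(f_0^*)^{-1}$ proves (1).

For (2), it remains to see that $D_u$ normalizes the image of $\Aut(Y)$. Let $f\in\Aut(Y)$. The commutator of $D_u$ and $f^*$ lies in the normal subgroup $K=\Dil(T)$. It centralizes $T$, because $D_u$ acts on $T$ as a scalar. So it is a translation, and is induced by an automorphism of $Y$. Theorem \ref{main} is proved.

\section{Concluding remarks.}\label{sect5}

We close with two complements.

The first drops the K\"ahler classes. Namikawa's example shows that the following statement is false with the lattice $H^2$ in place of the ring.

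\begin{theorem}\label{bir}
Two manifolds $Y$ and $Y'$ of Kummer type are bimeromorphic if and only if there is a ring isomorphism $H(Y')\to H(Y)$ taking $H^{2,0}(Y')$ to $H^{2,0}(Y)$.
\end{theorem}

\begin{proof}
Let $\psi$ be such an isomorphism. By Proposition \ref{h2}, one of $\pm\psi|_{H^2}$ is a parallel transport operator, and it preserves the Hodge structures. So Theorem \ref{torelli} (2) applies. Conversely, bimeromorphic hyperk\"ahler manifolds have isomorphic integral cohomology rings, compatibly with the Hodge structures (\cite[Section 2]{Hu03}).
\end{proof}

The second shows that neither the torsion nor the rational Chern classes can remove the factor $(\Z/n)^\times$ from Theorem \ref{main}.

\begin{proposition}
Each $D_u$ fixes the rational Chern classes of $Y$ and lifts to an automorphism of the ring $H^*(Y,\Z)$.
\end{proposition}

\begin{proof}
We may take $Y=X$ as in the proof of Proposition \ref{galois}. The Chern classes are $T$-invariant, and $[u]$ fixes all $T$-invariant rational classes. The right side of (\ref{ug}) defines a ring automorphism of $H^*(X,\Z)\otimes\widehat\Z$. The subring $H^*(X,\Z)$ is the preimage of $H(X)\subset H(X)\otimes\widehat\Z$, so it is preserved.
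\end{proof}

\begin{thebibliography}{LQW01}

\bibitem[Be83]{Be83} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[BNS11]{BNS11} S. Boissi\`ere, M. Nieper-Wisskirchen, A. Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. 95 (2011).

\bibitem[dCM04]{dCM04} M. A. de Cataldo, L. Migliorini, \emph{The Chow motive of semismall resolutions}, Math. Res. Lett. 11 (2004).

\bibitem[ES98]{ES98} G. Ellingsrud, S. A. Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[FG03]{FG03} B. Fantechi, L. G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. 117 (2003).

\bibitem[FTV19]{FTV19} L. Fu, Z. Tian, C. Vial, \emph{Motivic hyper-K\"ahler resolution conjecture, I: Generalized Kummer varieties}, Geom. Topol. 23 (2019).

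\bibitem[GS93]{GS93} L. G\"ottsche, W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

\bibitem[GHS09]{GHS09} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[HT13]{HT13} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[Hu03]{Hu03} D. Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003).

\bibitem[JL23]{JL23} C. Jiang, W. Liu, \emph{On numerically trivial automorphisms of compact hyperk\"ahler manifolds of dimension 4}, arXiv:2308.03394.

\bibitem[KM18]{KM18} S. Kapfer, G. Menet, \emph{Integral cohomology of the generalized Kummer fourfold}, Algebr. Geom. 5 (2018).

\bibitem[LQW01]{LQW01} W.-P. Li, Z. Qin, W. Wang, \emph{Generators for the cohomology ring of Hilbert schemes of points on surfaces}, Int. Math. Res. Not. (2001).

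\bibitem[LL97]{LL97} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem[Ma10]{Ma10} E. Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010).

\bibitem[Ma11]{Ma11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and Differential Geometry, Springer Proc. Math. 8 (2011).

\bibitem[Ma23]{Ma23} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Mo16]{Mo16} G. Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. 3 (2016).

\bibitem[Na02]{Na02} Y. Namikawa, \emph{Counter-example to global Torelli problem for irreducible symplectic manifolds}, Math. Ann. 324 (2002).

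\bibitem[NW09]{NW09} M. Nieper-Wisskirchen, \emph{Twisted cohomology of the Hilbert schemes of points on surfaces}, Doc. Math. 14 (2009).

\bibitem[Ni75]{Ni75} V. V. Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).

\bibitem[NM]{NM} \emph{Non-maximality of brane involutions on hyper-K\"ahler manifolds of generalized Kummer type}, preprint, arXiv:2612.48939.

\bibitem[Og20]{Og20} K. Oguiso, \emph{No cohomologically trivial nontrivial automorphism of generalized Kummer manifolds}, Nagoya Math. J. 239 (2020); arXiv:1208.3750.

\bibitem[Ve13]{Ve13} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013).

\end{thebibliography}

\end{document}
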